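\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\qn}[1]{\langle#1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\E}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Skein theory for $\mathfrak{gl}_{m|1}$-webs and the Marin--Wagner conjecture}
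\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge1$ we describe the morphisms between tensor products of minimal typical $U_q(\gl_{m|1})$-modules by trivalent webs, with explicit relations on at most four endpoints. The skein module of the ball is free, its rank counts plane partitions in a box, and the Reshetikhin--Turaev map is an isomorphism over the ground ring. This extends the theorem of Garoufalidis and Yu for $m=2$ and needs no perturbation relation. We also prove the conjecture of Marin and Wagner that the Links--Gould centralizer algebras are defined by braid relations on four strands.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The typical modules of $\fsl_{2|1}$ vary in continuous families. The smallest family gives the Links--Gould polynomial \cite{LG} and the invariants of links and trivalent graphs of Geer--Patureau-Mirand \cite{GP}. Garoufalidis--Yu \cite[Thm.~1.1]{GY} recently turned the graph calculus of \cite{GP} into a presentation. Their skein module of the ball is free, and over the field of fractions it is the space of invariant tensors. In addition to explicit relations, their definition imposes a perturbation relation, which adds the limits of all relations among webs with deformed colors.

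We prove such a theorem for $\gl_{m|1}$ and every $m$, with explicit relations only, and over the ground ring. We then solve the corresponding presentation problem for braids, which was posed by Marin--Wagner \cite{MW}.

Web presentations originate with Kuperberg \cite{Ku} and were extended to $\fsl_N$ by Cautis--Kamnitzer--Morrison \cite{CKM}. For $\gl_{m|n}$ with integer colors, including the atypical ones, see \cite{QS,TVW}. Graphs with generic colors for $\gl_{1|1}$ were studied by Viro \cite{Vi}.

\subsection{$\gl_{m|1}$-webs}

Fix $m\ge1$. As in \cite{GY}, colors lie in a free abelian group $\Lambda$ of finite rank that has $\Z$ as a direct summand. A color is \emph{typical} if it is not one of $0,1,\dots,m-1$. Put $t=q^{-2}$ and
\[
R=\Z[q^\Lambda]\big[(q^b-q^{-b})^{-1}:b\ne0\big],\qquad
\qn a=\frac{1-t^a}{1-t},\qquad \qn a_j=\qn a\qn{a-1}\cdots\qn{a-j+1}.
\]
Thus $a$ is typical exactly when $\qn a_m$ is a unit.

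A \emph{web} is an embedded ribbon graph with oriented, typically colored edges, whose interior vertices are merges $\mu:(a,b)\to(a+b)$ and splits $\Delta:(a+b)\to(a,b)$. In the ball we place the incoming endpoints $\bb=(b_1,\dots,b_s)$ at the bottom and the outgoing endpoints $\ba=(a_1,\dots,a_r)$ at the top. Let $\beta$ be the crossing in which the left input passes over. A web is \emph{upward} if it is built from $\mu,\Delta,\beta^{\pm1}$ by composition and tensor product. We write $\tr(w)$ for $w$ with its last output joined to its last input on the right.

\subsection{$\gl_{m|1}$-skeins}

The following webs from $(b_1,b_2)$ to $(a_1,a_2)$ are called \emph{basic}. Each has a \emph{symbol} $\sigma=(\sigma_0,\dots,\sigma_m)\in R^{m+1}$.
\begin{itemize}
\item $X_K=(\mu\otimes\mu)(1\otimes\beta\otimes1)(\Delta\otimes\Delta)$, where the edge from input $j$ to output $i$ has color $k_{ij}$. We allow $k_{ij}=0$ and then erase that edge. So the identity and $\beta$ are basic.
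\item The square $Q_y=(\mu\otimes1)(1\otimes\Delta)(1\otimes\mu)(\Delta\otimes1)$ with upper rung of color $y$. We allow its left side to have color $0$, which gives $I=Q_{a_1}=\Delta\mu$.
\item The negative crossing $\beta^{-1}$.
\end{itemize}
Their symbols are
\begin{equation}\label{symbols}
\sigma_j(X_K)=t^{jk_{12}}\frac{\qn{k_{22}}_j}{\qn{b_2}_j},\qquad
\sigma_j(Q_y)=t^{jy}\frac{\qn{a_2}_j}{\qn{a_2+y}_j},\qquad
\sigma_j(\beta^{-1})=\prod_{i=0}^{j-1}(1-t^{i-b_1}).
\end{equation}

The skein module $\Sk(\bb,\ba)$ is the $R$-span of the isotopy classes of webs in the ball, modulo the following local relations, in which all edges are typical.
\begin{enumerate}
\item[(W1)] $\mu(\mu\otimes1)=\mu(1\otimes\mu)$,\quad $(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$,\quad $\mu\Delta=1$,\quad $\mu\beta=\mu$,\quad $\beta\Delta=\Delta$.
\item[(W2)] For basic webs $w_i$ with the same boundary, $\sum\gamma_iw_i=0$ whenever $\sum\gamma_i\sigma(w_i)=0$.
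\item[(W3)] For a basic web $w:(b,c)\to(b,c)$,
\[
\tr(w)=q^{-mc}\sum_{S\subset\{1,\dots,m\}}(-1)^{|S|}\,t^{\sum_{i\in S}(1-i)}\sigma_{|S|}(w)\cdot 1_b .
\]
\end{enumerate}
By Lemma~\ref{useful}, relations with $m+2$ terms suffice in (W2). Relation (W3) removes curls and kills split unknots.

Let $U=U_q(\gl_{m|1})$, let $V(a)$ be its $2^m$-dimensional typical module of color $a$, and put $V(\ba)=V(a_1)\otimes\cdots\otimes V(a_r)$. Let $\cP$ be the set of $(r-1)\times(s-1)$ matrices over $\Z_{\ge0}$ whose entries sum to at most $m$ along every path with steps up and to the right.

\begin{theorem}\label{main}
Let $m,r,s\ge1$, and let $\ba,\bb$ be lists of typical colors with the same sum.
\begin{enumerate}
\item $\Sk(\bb,\ba)$ is a free $R$-module of rank
\[
|\cP|=\prod_{i=1}^{r-1}\prod_{j=1}^{s-1}\frac{m+i+j-1}{i+j-1},
\]
the number of plane partitions in an $(r-1)\times(s-1)\times m$ box.
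\item The Reshetikhin--Turaev map $F:\Sk(\bb,\ba)\to\Hom_U(V(\bb),V(\ba))$ is an isomorphism over $R$, and over every field that is an $R$-algebra.
\item For $r,s\ge2$, the elements $\widehat X_A$, $A\in\cP$, defined in \eqref{basis} form a basis.
\end{enumerate}
\end{theorem}

No genericity is assumed, and $\Lambda=\Z$ is allowed. If the sums differ, both sides vanish.

\begin{remark}
Let $m\ge2$. Over $\fsl_{m|1}$ we have $V(a)^*\cong V(m-1-a)$ up to parity. Hence every nonzero space of $\fsl_{m|1}$-invariants in $V(c_0)\otimes\cdots\otimes V(c_n)$ is one of the spaces above, with $(m-1)s=\sum c_i$ and $r+s=n+1$. For $m=2$ and $s=\ell+1$ the rank is the number $\frac1n\binom n\ell\binom n{\ell+1}$ of \cite{GY}. The webs of \cite{GY} have this duality built in, whereas ours keep their orientations. So for $m=2$ we obtain a new presentation of the same spaces.
\end{remark}

Our method does not reach the other general linear superalgebras.

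\begin{question}
For $\gl_{m|n}$ with $m,n\ge2$, are the morphisms between tensor products of the $2^{mn}$-dimensional typical modules spanned by trivalent webs?
\end{question}

\subsection{Skeins and cubic Hecke algebras}

Let $m=2$, $\Lambda=\Z\oplus\Z a$ and $\kk=\mathbb Q(q,q^a)$. The Links--Gould algebra is $LG_n=\End_U(V(a)^{\otimes n})$ over $\kk$. The braid generators act by $t^{-a}\beta$, with eigenvalues $-1$, $t_0=t^{-a}$ and $t_1=t^{a-1}$. Marin--Wagner \cite{MW} proved that $\kk[B_n]\to LG_n$ is onto. They defined $A_n$ as the quotient of $\kk[B_n]$ by the cubic relation, Ishii's relation on three strands, and one relation on four strands; these are written out in \cite{GHKKST}. They proved that $A_n\cong LG_n$ for $n\le5$ and conjectured this for all $n$ \cite[Thm.~1.3, Conj.~1.4]{MW}. The dimension of $LG_n$ was found by Anghel \cite{An}.

\begin{theorem}\label{mw}
The map $A_n\to LG_n$ is an isomorphism for every $n$. In particular,
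\[
\dim A_n=\frac{(2n-2)!\,(2n-1)!}{((n-1)!\,n!)^2}.
\]
\end{theorem}

Thus braids modulo three relations, webs, and invariant tensors all give the same algebra. The proof uses the cases $n\le5$ from \cite{MW}.

\section{$U_q(\gl_{m|1})$ and its representation theory}

\subsection{The category of representations}

We take the vector representation $\mathbb V$ with an even basis vector $e_0$ and odd basis vectors $e_1,\dots,e_m$. Weight modules form a ribbon category; see \cite{GP2}. We divide the braiding of modules of total colors $a,b$ by $q^{ab}$. We also rescale the bases of tensor products by powers of $q$, so that the braiding $T$ of $\mathbb V\otimes\mathbb V$ takes the stochastic form used for vertex models, as in \cite{ABW}:
\begin{equation}\label{T}
\begin{aligned}
T(e_0\otimes e_0)&=e_0\otimes e_0,& T(e_i\otimes e_j)&=\pm e_j\otimes e_i&&(i<j),\\
T(e_i\otimes e_i)&=-t\,e_i\otimes e_i\quad(i>0),& T(e_i\otimes e_j)&=\pm t\,e_j\otimes e_i+(1-t)e_i\otimes e_j&&(i>j).
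\end{aligned}
\end{equation}
The sign is negative when both vectors are odd.

The symmetric power $S^k$ is then the degree $k$ part of the supercommutative algebra on $x=e_0$ and $\xi_i=e_i$. It is the image in $\mathbb V^{\otimes k}$ of the symmetrizer $p_k$, which satisfies
\begin{equation}\label{sym}
\qn{k+1}\,p_{k+1}=\sum_{i=1}^{k+1}t^{i-1}T_i\cdots T_k\,(p_k\otimes1)
=\sum_{i=1}^{k+1}t^{k+1-i}T_{i-1}\cdots T_1\,(1\otimes p_k).
\end{equation}
For $k\ge m$, the generators of $U$ and the braiding act on symmetric powers by matrices of Laurent polynomials in $q^k$. Substituting $q^a$ for $q^k$ defines $V(a)$ for every $a\in\Lambda$, with basis $x^{a-|S|}\xi_S$, $S\subset\{1,\dots,m\}$. Identities between operators whose entries are rational in the $q^a$ can therefore be checked for large integer colors.

We call $|S|$ the \emph{degree} of the basis vector. Over $U_q(\gl_m)$, the module $V(a)$ is the quantum exterior algebra $\E=\bigoplus_j\E^j$. For an integer $k\ge0$, the vectors of degree at most $k$ span the submodule $S^k\subset V(k)$. The vector $v=x^a$ has highest weight, and the dual basis vector $v^*$ generates $V(a)^*$. If $a$ is typical, then $v$ generates $V(a)$, which is a Kac module.

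\subsection{Basic tensors}

The merge is the multiplication of monomials, and it is defined for all colors. The split of a typical color $b$ into arbitrary colors $k_1,\dots,k_p$ interpolates the inclusion of symmetric powers:
\begin{equation}\label{split}
\Delta(x^{b-|S|}\xi_S)=\sum_{S=S_1\sqcup\cdots\sqcup S_p}\pm\,t^{\kappa}\,\frac{\prod_i\qn{k_i}_{|S_i|}}{\qn b_{|S|}}\ \bigotimes_i x^{k_i-|S_i|}\xi_{S_i}.
\end{equation}
Here the sign is that of the shuffle, and
\[
\kappa=\sum_{i<i'}\Big((k_i-|S_i|)\,|S_{i'}|+\#\{(l,l')\in S_i\times S_{i'}:l<l'\}\Big).
\]
These maps define $F$ on webs. From \eqref{T} we read off three properties of $\beta$ on $V(k)\otimes V(k')$.
\begin{enumerate}
\item[(B1)] $\beta(v\otimes u)=u\otimes v$.
\item[(B2)] The degree carried by the under-strand does not decrease.
\item[(B3)] If $u$ has degree $f$, the component of $\beta(u\otimes v)$ in $v\otimes V(k)$ is $t^{k'f}v\otimes u$.
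\end{enumerate}

Let $H=\Hom_{U_q(\gl_m)}(\E^{\otimes(s-1)},\E^{\otimes(r-1)})=\bigoplus_dH_d$, where $H_d$ consists of the maps between the parts of degree $d$. For a morphism $f:V(\bb)\to V(\ba)$ define its symbol
\[
\sigma(f)=(v^*\otimes1)\circ f\circ(v\otimes-)\in H.
\]

\begin{lemma}\label{inj}
For typical $\ba,\bb$, the map $\sigma$ is injective, over $R$ and over every field that is an $R$-algebra. The map $F$ respects (W1)--(W3).
\end{lemma}

\begin{proof}
By duality, $f$ is a morphism out of $V(a_1)^*\otimes V(b_1)$, and $\sigma(f)$ is its value on $v^*\otimes v$. This vector is the product of a lowest and a highest weight generator, so it generates the tensor product. This proves injectivity.

Relation (W1) holds for integer colors, hence always. For $r=s=2$, the symbol acts on $\E^j$ by a scalar, and we claim that for basic webs this scalar is \eqref{symbols}. In $X_K$ and $Q_y$ all $j$ odd letters must stay on the right side, so the claim follows from \eqref{split} and (B1). For $\beta^{-1}$, move the letters of the over-strand across one at a time. A letter $x$ passes unchanged. Suppose an odd letter meets an under-strand that already holds $i$ odd letters. It exits as an odd letter with total weight $t^{-(b_1-i)}$, so it exits as $x$ with weight $1-t^{i-b_1}$. This proves the claim, and (W2) follows from injectivity.

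Finally, the pivotal element acts on $x^{c-|S|}\xi_S$ by $q^{-mc}\prod_{i\in S}t^{1-i}$. Evaluating the partial supertrace on $v$ gives (W3).
\end{proof}

\subsection{Multiplicities}

Let $\kk$ be a field that is an $R$-algebra. Then $q$ is not a root of unity in $\kk$. By skew Howe duality, the simple $U_q(\gl_m)$-module indexed by a partition $\lambda$ with $\ell(\lambda)\le m$ rows occurs in $\E^{\otimes(r-1)}$ with multiplicity $n_r(\lambda)=\dim S_{\lambda'}(\kk^{r-1})$. This number does not depend on $m$. The RSK correspondence and MacMahon's formula \cite[Ch.~7]{St} give
\begin{equation}\label{dimH}
\dim H=\sum_{\ell(\lambda)\le m}n_r(\lambda)n_s(\lambda)=|\cP|=\prod_{i=1}^{r-1}\prod_{j=1}^{s-1}\frac{m+i+j-1}{i+j-1}.
\end{equation}

Let $A$ be an $(r-1)\times(s-1)$ matrix over $\Z_{\ge0}$ with entry sum $|A|$. Let $\omega_A\in H_{|A|}$ be the standard map between tensor products of exterior powers that splits each input, sends $\E^{A_{ij}}$ from input $j$ to output $i$ along a positive permutation braid, and merges. We use two known facts.
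\begin{enumerate}
\item[(S1)] The $\omega_A$ with $|A|=d$ span $H_d$, and they form a basis if $d\le m$ \cite[Thm.~4]{Br}.
\item[(S2)] The $\omega_A$ with $A\in\cP$ form a basis of $H$.
\end{enumerate}
For (S2), recall that the canonical basis of the $q$-Schur algebra is unitriangular in the standard one. If $A\notin\cP$, the longest element of its double coset has a decreasing subsequence of length $m+1$, so its canonical basis element acts by zero; see \cite{RSS} and \cite[Sec.~1]{Br}. Hence the $\omega_A$ with $A\in\cP$ span, and \eqref{dimH} applies.

\begin{lemma}\label{semisimple}
Let $r\ge2$ and let $\ba$ be typical. If $|\ba|=\sum a_i$ avoids a finite set of integers depending on $r$ and $m$, then $V(\ba)=\bigoplus_\lambda n_r(\lambda)V_\lambda$. Here $V_\lambda$ is the simple Kac module of total color $|\ba|$ generated by the $U_q(\gl_m)$-module $\lambda$ in degree $|\lambda|$.

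If also $a_1+a_2$ avoids such a set, then $V(a_1)\otimes V(a_2)=Y_0\oplus\cdots\oplus Y_m$, where $Y_j$ is generated by $\E^j$ in degree $j$. Each $V_\lambda$ in $V(\ba)$ occurs in $Y_{\ell(\lambda)}\otimes V(a_3)\otimes\cdots\otimes V(a_r)$.
\end{lemma}

\begin{proof}
Since $V(a_1)$ is induced, $V(\ba)$ has a filtration by Kac modules, one for each simple summand of $\E^{\otimes(r-1)}$. On a module with a highest weight vector of degree $d$, the ribbon twist is a constant times $t^{d|\ba|}q^e$. The integer $e$ takes finitely many values. So, with finitely many exceptions for $|\ba|$, the twist determines $d$. Each of its generalized eigenspaces then has singular vectors in a single degree, in all subquotients, and that degree is semisimple over $U_q(\gl_m)$. Hence the Kac modules are simple and the filtration splits. The last claim holds because $\lambda$ occurs in $\E^{\lambda'_1}\otimes\cdots\otimes\E^{\lambda'_{r-1}}$.
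\end{proof}

\section{Skein theory}

Parameters in $\Lambda$ are called \emph{generic} if they avoid finitely many proper affine hyperplanes.

\subsection{Useful relations}

Let $u^c=(1\otimes\mu)(\Delta\otimes1):(a,b)\to(a-c,b+c)$ be the rung of color $c$. Part (2) below is the analogue of the square breaking relation of \cite{GY}.

\begin{lemma}\label{useful}
\begin{enumerate}
\item Every basic web is a combination of any $m+1$ distinct squares with the same boundary, and also of any $m+1$ distinct webs $X_K$. The symbol of $X_K$ is a polynomial of degree $m$ in $t^{k_{12}}$.
\item If $c$, $-c$ and the boundary colors are typical, then $u^{-c}u^c=1$.
\item Let $r\ge1$ and let $g$ and $a_r+g$ be typical. The map $w\mapsto w\otimes1_g$ has a left inverse, which is compatible with $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[
\sigma_j(X_K)=\prod_{i<j}\frac{t^{k_{12}}-t^{b_2-i}}{1-t^{b_2-i}},\qquad
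\sigma_j(Q_y)=\prod_{i<j}\frac{1-t^{a_2-i}}{t^{-y}-t^{a_2-i}}.
\]
The first is a polynomial of degree $j$ in $t^{k_{12}}$. The second becomes a polynomial of degree $m-j$ in $t^{-y}$ after multiplication by the unit $\prod_{i<m}(t^{-y}-t^{a_2-i})$. The leading coefficients and the Vandermonde determinants are units. So $m+1$ symbols from either family form a basis of $R^{m+1}$.

(2) By (W1), $u^du^c=u^{c+d}$ when all colors are typical. Thus $u^yu^{-c}u^c=u^y$ for generic $y$. By (1), the identity is a combination of generic squares $Q_y$, and the lower half of $Q_y$ is $u^y$.

(3) By (W3) and the $q$-Chu--Vandermonde sum, $I:(a_r,g)\to(a_r,g)$ satisfies $\tr(I)=q^{-mg}\qn{a_r}_m/\qn{a_r+g}_m$. This is a unit. So a multiple of $w'\mapsto\tr((1\otimes I)w')$ is a left inverse.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{main}}

We first reduce every web to a family $X_K$ that depends polynomially on a matrix $K$. Next we compute the highest terms of $F(X_K)$, which shows that $F$ is onto. For injectivity we compare with $\gl_{m'|1}$ for a large $m'$. The skein module turns out to be a quotient of a Hom space for $m'$, where representation theory identifies enough of the kernel.

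\subsection{Reduction algorithm}

Let $r,s\ge2$. Consider the $r\times s$ matrices $K=(k_{ij})$ over $\Lambda$ with row sums $\ba$ and column sums $\bb$. They form an affine space with coordinates
\[
h_{ij}=\sum_{i'\le i,\ j'>j}k_{i'j'}\qquad(i<r,\ j<s).
\]
Put $z(K)=(t^{h_{ij}})$. The sum of the entries in a set of cells is constant on this space only if the set is a union of rows or a union of columns.

Call $K$ \emph{admissible} if every nonempty sum of nonzero entries in one row or one column is typical. Call it \emph{full} if, in addition, no entry is zero. A generic $K$ is full. For admissible $K$, define the web $X_K$ as follows. Split input $j$ into edges $(1,j),\dots,(r,j)$, apply the positive permutation braid that groups the edges by rows, and merge $(i,1),\dots,(i,s)$ into output $i$. The edge $(i,j)$ has color $k_{ij}$ and is erased if $k_{ij}=0$. For integer colors these are the double coset diagrams of \cite{Br}.

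We use two observations throughout.
\begin{itemize}
\item Suppose all nonempty sums of the legs of an iterated merge or split are typical. By (W1), it does not depend on the bracketing and absorbs any braid on its legs.
\item Two edges of $X_K$ cross exactly when their cells are incomparable in the componentwise order. So, for any linear extension of this order, we can isotope the braid so that the edges appear in that order at some height.
\end{itemize}

Let $\delta_{ij}$ be the matrix with the block $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$ in rows $i,i+1$ and columns $j,j+1$, and zeros elsewhere. Adding $e\delta_{ij}$ increases $h_{ij}$ by $e$ and fixes the other coordinates.

\begin{lemma}\label{interp}
\begin{enumerate}
\item Let $K$ be admissible, and suppose its block at $(i,j)$ has no zero row or column. Then $K+e\delta_{ij}$ is admissible for generic $e$. On the admissible members of this family, $X_{K+e\delta_{ij}}$ is a polynomial of degree at most $m$ in $t^e$.
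\item There is a unique polynomial $P(z)$ with coefficients in $\Sk(\bb,\ba)$, of degree at most $m$ in each variable, such that $X_K=P(z(K))$ for all full $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sum within a row or a column either depends on $e$ or equals a sum that is already typical. This gives admissibility.

The block is an interval of the partial order, so its cells are consecutive in some linear extension. Below that height its two columns travel as cables, and above it its two rows do. Slide the corresponding splits and merges along these cables. We get $X_{K+e\delta_{ij}}=w_2(1\otimes X_{K'}\otimes1)w_1$, where $K'$ is the block and $w_1,w_2$ do not depend on $e$. Now apply Lemma~\ref{useful}(1).

(2) Given finitely many full matrices, choose $m+1$ generic values for each coordinate. Replacing any set of coordinates of a given matrix by chosen values yields a full matrix. So (1), applied one coordinate at a time, gives a polynomial that works for all the given matrices. If these include a fixed full grid with $m+1$ values in each coordinate, the polynomial is determined by that grid.
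\end{proof}

In particular, the span $N(\ba)$ of the full $X_K$ is finitely generated, and the generic $X_K$ already span it.

\begin{proposition}\label{upward}
For $r,s\ge2$, every upward web lies in $N(\ba)$. This follows from (W1) and (W2) alone.
\end{proposition}

\begin{proof}
By Lemma~\ref{useful}(1), replace all crossings by squares. A horizontal slice with a single strand is then the middle of a web $I$, which we also replace by squares. So we may assume that the web is a composite of merges and splits and that every slice has at least two strands. It remains to check three statements.

\emph{The identity lies in $N(\bb)$.} It is $X_K$ for the diagonal matrix $K$. Apply Lemma~\ref{interp}(1) with generic parameters to the blocks $(i,j)$, in order of increasing $|i-j|$. When a block is reached, its two diagonal entries are nonzero, so the lemma applies. At the end all matrices are full.

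\emph{Merges preserve $N$.} Let $r\ge3$, let $K$ be generic, and merge the outputs $i,i+1$. A sum of entries from these two rows is nonconstant or is one of $a_i$, $a_{i+1}$, $a_i+a_{i+1}$. So it is typical. The new vertex absorbs the crossings between the two rows. The edges $(i,j)$ and $(i+1,j)$ then form a bubble for each $j$. Removing the bubbles leaves $X_{K'}$, where $K'$ is obtained by adding the two rows.

\emph{Splits preserve $N$.} Let $K$ be generic, and split output $i$. Bracket its merge from the left. The last merge and the new split form a web $I$, which is a combination of generic basic webs $X_{K''}$. The left split of $X_{K''}$ sits on top of the next merge, and we repeat. After $s-1$ steps every edge $(i,j)$ splits in two. Slide these splits down to the inputs. We obtain a combination of webs $X_{K'}$ with $r+1$ rows. The entries of $K$ and the $s-1$ new parameters determine $K'$ by an affine bijection, so we can arrange that every $K'$ is full.
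\end{proof}

\begin{proposition}\label{span}
For $r,s\ge1$, upward webs span $\Sk(\bb,\ba)$.
\end{proposition}

\begin{proof}
Turn every vertex upward, and move the downward arcs to the right as in Alexander's theorem. The framing is restored by curls, which are closures of crossings. So every web is an iterated partial trace of an upward web.

By induction and Proposition~\ref{upward}, it suffices to treat $\tr(X_K)$ for a full $K$ with boundary $(\bb,c)$, $(\ba,c)$. Let $k$ be the last entry of $K$. Merge the other edges of the last row into one edge before they meet the last column. Split the other edges of the last column from one edge after this crossing. Then
\[
X_K=(w_2\otimes1_c)(1\otimes X_{K'})(w_1\otimes1_c),\qquad K'=\begin{pmatrix}0&c-k\\c-k&k\end{pmatrix},
\]
with $w_1,w_2$ upward. By (W3), $\tr(X_K)$ is a multiple of $w_2w_1$.
\end{proof}

\subsection{Highest terms}

Let $r,s\ge2$. For an $(r-1)\times(s-1)$ matrix $A$ over $\Z_{\ge0}$, let $K_A$ be the matrix with margins $\ba,\bb$ whose rows and columns after the first form $A$. It need not be admissible, but we can define
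\begin{equation}\label{basis}
\widehat X_A=P(z(K_A))\in\Sk(\bb,\ba).
\end{equation}
By Lagrange interpolation, this is an explicit combination of full webs $X_K$. Let $\sigma_d(z)$ be the component of $\sigma F(P(z))$ in $H_d$.

\begin{lemma}\label{highest}
\begin{enumerate}
\item $\sigma_d(z(K_A))$ is zero if $d>|A|$, and is a unit multiple of $\omega_A$ if $d=|A|$.
\item The polynomial $\sigma_d(z)$ has total degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute $\sigma F(X_K)$. The edges of the first column start with $v$ and always pass over. By (B1) they have no effect. The edges of the first row end with $v$ and always pass under. By (B2) they carry $v$ throughout.

Isotope the edges of the first row so that their crossings come first. Suppose input $j$ has degree $f_j$, and put $d=f_2+\dots+f_s$. By (B3) and \eqref{split}, the symbol on such vectors is
\begin{equation}\label{formula}
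\prod_{j=2}^s\frac{t^{k_{1j}(f_2+\dots+f_j)}}{\qn{b_j}_{f_j}}\cdot X' .
\end{equation}
Here $X'$ is the operator of the diagram formed by the edges with $i,j\ge2$, with the denominators in \eqref{split} omitted. This is a Laurent polynomial in the $q^{k_{ij}}$. So it equals $\sigma_d(z(K))$ for every $K$, admissible or not.

(1) For $K=K_A$, the factor $\qn{A_{ij}}_{|S_i|}$ vanishes if the edge $(i,j)$ receives more than $A_{ij}$ odd letters. So the result is zero for $d>|A|$. For $d=|A|$, each edge carries $\E^{A_{ij}}$. On these, the splits, crossings and merges are those of $U_q(\gl_m)$ up to units.

(2) Multiply all variables by $t^e$. This adds $e$ to $k_{1s}$ and $k_{r1}$, subtracts $e$ from $k_{11}$ and $k_{rs}$, and fixes the other entries. The prefactor in \eqref{formula} is multiplied by $t^{ed}$. The edge $(r,s)$ has no crossings and is the last leg of its split. So $X'$ depends on $e$ only through factors $\qn{k_{rs}-e}_f$, which are polynomials in $t^{-e}$. The degree in $t^e$ is therefore at most $d$.
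\end{proof}

\begin{corollary}\label{onto}
Let $r,s\ge2$, and let $\kk$ be a field that is an $R$-algebra.
\begin{enumerate}
\item The $F(\widehat X_A)$, $A\in\cP$, form a basis of $\Hom_U(V(\bb),V(\ba))$ over $\kk$.
\item If a combination of full webs satisfies $\sum\gamma_KF(X_K)=0$, then $\sum\gamma_K\phi(z(K))=0$ for every polynomial $\phi$ of total degree at most $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma~\ref{highest}(1) and (S2), the symbols form a basis of $H$. Now use Lemma~\ref{inj}.

(2) For $d\le m$, use (S1) to write $\sigma_d(z)=\sum_{|A|=d}\phi_A(z)\omega_A$. Then $\deg\phi_A\le|A|$, and the matrix $\big(\phi_A(z(K_B))\big)_{|A|,|B|\le m}$ is triangular with nonzero diagonal. There are as many such $A$ as there are monomials of degree at most $m$. So the $\phi_A$ span the polynomials of degree at most $m$, and the claim holds for each of them.
\end{proof}

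\subsection{Proof of Theorem~\ref{main}}

We first show that $F$ is an isomorphism over a field $\kk$. By Lemma~\ref{useful}(3) we may add a strand of generic color, since a retract of an isomorphism is an isomorphism. So assume that $r,s\ge2$ and that the total color is generic. By Lemma~\ref{useful}(2) we may then compose with rungs to make $\ba$ and $\bb$ generic. By Corollary~\ref{onto}(1), it suffices to prove that $\dim\Sk(\bb,\ba)\otimes\kk\le|\cP|$.

Choose $m'\ge m(r-1)(s-1)$, and mark the objects of the $\gl_{m'|1}$ theory with a prime. Colors that are typical for $m'$ are typical for $m$. The symbols \eqref{symbols} do not depend on $m$. Hence every relation (W1) or (W2) for $m'$ is also one for $m$.

The polynomial $P$ has total degree at most $m'$. By Corollary~\ref{onto} for $m'$, there is thus a well-defined linear map
\[
\rho:\Hom_{U'}(V'(\bb),V'(\ba))\to\Sk(\bb,\ba)\otimes\kk,\qquad F'(X_K)\mapsto X_K,
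\]
where $K$ is full for $m'$. It is onto by Propositions~\ref{upward} and~\ref{span}. Moreover, $\rho(F'(w))=w$ for every upward web $w$ with colors typical for $m'$. Indeed, Proposition~\ref{upward} for $m'$ reduces $w$ to the $X_K$ by relations that hold in both theories.

By Lemma~\ref{semisimple}, the domain of $\rho$ is a direct sum of blocks indexed by partitions $\lambda$, of dimensions $n_r(\lambda)n_s(\lambda)$. Suppose that the block of $\lambda$ is nonzero and $j=\ell(\lambda)>m$. Let $\pi$ be the projection of $V'(a_1)\otimes V'(a_2)$ onto $Y'_j$. Since $\pi\otimes1$ is nonzero on the $\lambda$-isotypic part of $V'(\ba)$, the block is spanned by morphisms $f(\pi\otimes1)g$.

By Corollary~\ref{onto}(1), $f$ and $g$ are images of combinations of upward webs. By Lemmas~\ref{inj} and~\ref{useful}(1), $\pi$ is the image of a combination of squares. The module $Y'_j$ has no vectors of degree less than $j$, so the components $\sigma_0,\dots,\sigma_m$ of the symbol of $\pi$ vanish. By (W2) for $m$, this combination of squares is zero. So $\rho$ kills the block, and \eqref{dimH} gives
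\[
\dim\Sk(\bb,\ba)\otimes\kk\le\sum_{\ell(\lambda)\le m}n_r(\lambda)n_s(\lambda)=|\cP|.
\]

Now work over $R$, with arbitrary typical colors. The skein module is finitely generated, by Propositions~\ref{upward} and~\ref{span} and Lemma~\ref{useful}(3). If $r,s\ge2$, the $\widehat X_A$ with $A\in\cP$ form a basis over every residue field and over the field of fractions. So they form a basis over $R$. If $r=1$ or $s=1$, the Hom space over any field is spanned by the iterated merge or split, by Lemma~\ref{inj}. Then $\sigma F:\Sk(\bb,\ba)\to R$ is an isomorphism over every residue field, hence over $R$.

In both cases $F$ is injective modulo every maximal ideal. So its image is a direct summand of the module of all $R$-linear maps $V(\bb)\to V(\ba)$. This summand has full rank in $\Hom_U(V(\bb),V(\ba))$, so the two are equal. \qed

\section{The Links--Gould algebras}

\subsection{Local subalgebras}

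In this section $\Lambda=\Z\oplus\Z a$, $\kk=\mathbb Q(q,q^a)$, and $m$ is arbitrary. Write $[c]=(q^c-q^{-c})/(q-q^{-1})$. Put $L=\End_U(V(a)^{\otimes n})$, and number the strands $0,\dots,N$, where $N=n-1$. For a set $S$ of strands, let $L_S\subset L$ be the copy of $\End_U(V(a)^{\otimes|S|})$ that acts on the strands in $S$ in front of all the others. Then $L_{S'}\subset L_S$ for $S'\subset S$.

\begin{proposition}\label{local}
Let $\cA$ be a $\kk$-algebra with homomorphisms $j_S:L_S\to\cA$ for $|S|\le5$ that are compatible with inclusions. If the images of the $L_{\{i,i+1\}}$ generate $\cA$, then $\dim\cA\le\dim L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mw} from Proposition~\ref{local}]
Take $m=2$ and $\cA=A_n$. Braiding the strands of $S$ in front of the others defines homomorphisms $B_{|S|}\to B_n$. They are compatible with inclusions and conjugate to the standard embeddings, so they induce maps $A_{|S|}\to A_n$. For $|S|\le5$ we have $A_{|S|}\cong L_S$ by \cite{MW}, and this gives the $j_S$. Hence $\dim A_n\le\dim LG_n$. The map $A_n\to LG_n$ is onto by \cite{MW}, so it is an isomorphism. The dimension is \eqref{dimH} with $r=s=n$.
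\end{proof}

To prove the proposition we build a $U_q(\gl_n)$-module out of $\cA$. The action is that of Howe duality; see \cite{CKM,TVW}, and \cite{LTV} for generic weights. We identify its weight spaces by powers of commuting root vectors, as in Mathieu's twisted localization \cite{Ma}. The point is that after this identification each defining relation reduces to relations on five strands.

\subsection{Ladder operators}

Consider vectors $\bd=(d_1,\dots,d_N)$ with every $d_j\in\Z\cup(\Z-a)$. Put $c_j=a+d_j$ for $j\ge1$ and $c_0=a-\sum d_j$. The color $c_0$ is never an integer, while the other $c_j$ may be atypical.

Let $u_j^d$ split an edge of color $d$ off strand $0$, carry it over the strands $1,\dots,j-1$, and merge it into strand $j$. These operators commute, $u_j^du_j^{d'}=u_j^{d+d'}$, and $u_j^0=1$. So we have isomorphisms
\[
\Phi_{\bd}=\prod_ju_j^{d_j}:V(a)^{\otimes n}\to V(\bc).
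\]
For $f:V(\bc)\to V(\bc')$ put $f^\flat=\Phi_{\bd'}^{-1}f\Phi_{\bd}\in L$.

Let $G_{ij}$ be $[c_i]$ times the rung of color $1$ from strand $i$ to strand $j$, passing over the strands between them. By \eqref{split}, it is defined for all colors. Put
\[
E_0=u_1^1,\quad F_0=[c_0+1]\,G_{10},\qquad E_i=G_{i,i+1},\quad F_i=G_{i+1,i}\quad(1\le i<N).
\]
These satisfy the Chevalley--Serre relations of $U_q(\gl_n)$, with $[E_i,F_i]=[c_{i+1}-c_i]$. For large integer colors this is Howe duality, up to rescaling the weight spaces, and the general case follows by interpolation.

Clearly $E_0^\flat=1$. For $i\ge1$, the operators $E_i,F_i$ commute with $u_j^d$ unless $j\in\{i,i+1\}$. So $E_i^\flat$ and $F_i^\flat$ lie in $L_{\{0,i,i+1\}}$ and depend only on $d_i,d_{i+1}$. The second formula in \eqref{sym} gives
\begin{equation}\label{root}
u_{i+1}^1=q^{-c_i}\big(E_iu_i^1-q^{-1}u_i^1E_i\big).
\end{equation}
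Only $F_0^\flat$ involves all the strands.

\begin{lemma}\label{F0}
Let $\zeta_j=t^{-(d_j+\dots+d_N)}$, $\zeta_{N+1}=1$, and $\eta_j=\zeta_j-\zeta_{j+1}$. Then
\begin{equation}\label{linear}
F_0^\flat=q^{c_0}\Big(g_1+\sum_{j=2}^N\eta_jg_j\Big),
\end{equation}
where $g_j\in L_{\{0,1,j\}}$ depends only on $d_1$, and is a rational function of $q^{d_1}$.
\end{lemma}

\begin{proof}
Put $p=a-d_1$ and $\Psi=\prod_{j\ge2}u_j^{d_j}$. In $\Psi G_{10}$, an edge of color $1$ merges into strand $0$, which has color $p$. The result splits into legs of colors $c_0+1,d_2,\dots,d_N$.

By the first formula in \eqref{sym}, this is a sum of terms in which the edge of color $1$ joins one leg, passing under the legs to its right. The first leg has weight $\qn{c_0+1}/\qn{p+1}$. The leg of color $d_j$ has weight $t^{c_0+1+d_2+\dots+d_{j-1}}\qn{d_j}/\qn{p+1}$. In that term the edge of color $1$ travels from strand $1$ to strand $j$, and it can be slid below all the legs. Thus
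\[
\qn{p+1}\,\Psi G_{10}=\qn{c_0+1}\,G_{10}\Psi+\frac{t^{p+1}}{1-t}\sum_{j\ge2}\eta_j\,\Psi\,u_j^{-1}G_{1j}.
\]
Multiply by $u_1^{1-d_1}\Psi^{-1}$ on the left and by $u_1^{d_1}$ on the right, and use $[c_0+1]=q^{c_0}\qn{c_0+1}$.
\end{proof}

For an integer $c$ and $1\le l\le N$, choose an idempotent $\pi_{l,c}\in L_{\{0,l\}}$ whose image on the strands $0,l$ is $u_l^{a-c}(V(2a-c)\otimes S^c)$. Here $S^c=0$ for $c<0$. It exists by Lemma~\ref{semisimple}, and it is $0$ for $c<0$ and $1$ for $c\ge m$.

If $c_l\in\Z$, then $\Phi_{\bd}$ maps the image of $\pi_{l,c_l}$ onto the submodule of $V(\bc)$ whose $l$-th factor is $S^{c_l}$. The generators preserve this family of submodules, by \eqref{split}. So each generator $f:V(\bc)\to V(\bc')$ satisfies
\begin{equation}\label{stable}
(1-\pi_{l,c'_l})\,f^\flat\,\pi_{l,c_l}=0.
\end{equation}

\subsection{Lifting the relations}

Lift $\pi_{l,c}$, $E_i^\flat$, and $F_i^\flat$ for $i\ge1$ to $\cA$ by the maps $j_S$. Lift $F_0^\flat$ by applying the maps $j_S$ to the terms of \eqref{linear}. Denote the lifts by a tilde.

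\begin{lemma}\label{lift}
The lifts satisfy the Chevalley--Serre relations, the relation obtained from \eqref{root} by applying $\flat$, and \eqref{stable}.
\end{lemma}

\begin{proof}
All these identities hold in $L$. If the factors of an identity lie in a single $L_S$ with $|S|\le5$, it lifts. This covers the identities without $F_0$, which involve strand $0$ and at most four others.

Now consider an identity of degree $e\in\{1,2\}$ in $F_0$. Let $S$ consist of $0$, $1$ and the strands involved in its other factors. If $e=1$, then $|S|\le4$. If $e=2$, it is the Serre relation between $F_0$ and $F_1$, and $S=\{0,1,2\}$. In both cases $|S|+e\le5$.

Fix the $d_j$ with $j\in S$. The numbers $\eta_j$ with $j\notin S$ are unchanged by the generators in the identity. Every $\zeta_j$ with $j\ge2$ is an affine function of them, because $\zeta_j=t^{-d_j}\zeta_{j+1}$ for $j\in S$ and $\zeta_j=\zeta_{j+1}+\eta_j$ otherwise. So is the scalar $q^{-c_0}[c_1-c_0]$, because $q^{-2c_0}=t^{a-d_1}\zeta_2$. After division by $q^{ec_0}$, the difference between the two lifted sides is therefore a polynomial of degree at most $e$ in the $\eta_j$, $j\notin S$, with coefficients in $\cA$.

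Let $J$ be a set of at most $e$ strands outside $S$. Suppose $d_j=0$, and hence $\eta_j=0$, for all $j\notin S\cup J$. Then every term lies in the image of $L_{S\cup J}$, so the polynomial vanishes. As the $d_j$ with $j\in J$ range over $\Z$, the corresponding $\eta_j$ fill a Zariski dense set. So all monomials in the variables indexed by $J$ have coefficient zero. Every monomial involves at most $e$ variables, so the polynomial is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{local}}

We now take $c_1,\dots,c_N\in\Z$, so that $c_0=na-\sum_{j\ge1}c_j$. By Lemma~\ref{lift}, left multiplication by the lifts makes $\bigoplus_{\bc}\cA$ a weight module for $U_q(\gl_n)$. By \eqref{stable}, it has the submodule
\[
M=\bigoplus_{\bc}M_{\bc},\qquad M_{\bc}=\bigcap_{l=1}^N\widetilde\pi_{l,c_l}\cA.
\]
We have $M_{\bc}=0$ if some $c_l<0$. Call $\bc$ \emph{large} if $c_l\ge m$ for all $l\ge1$; then $M_{\bc}=\cA$. Since $\widetilde E_0=1$, induction on $l$ with \eqref{root} shows the following. For large $\bc$, the identity map of $\cA$, viewed as the map between weight spaces that raises $c_l$ by one, is induced by an element of $U_q(\gl_n)$.

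Grade $M$ by $\sum_{j\ge1}c_j\ge0$. Each graded piece has finitely many weights. So every cyclic submodule lies in the parabolic category $\mathcal O$ for $\gl_1\oplus\gl_N$. Only the entry $c_0$ of a weight involves $a$, so a central character determines the degree of a highest weight vector. As in Lemma~\ref{semisimple}, it follows that
\[
M=\bigoplus_\lambda M(\lambda)\otimes C_\lambda .
\]
Here $C_\lambda$ is a multiplicity space, $\lambda$ is a partition with at most $N$ rows, and $M(\lambda)$ is the parabolic Verma module induced from $S_\lambda(\kk^N)$. Its weight multiplicities are
\[
\dim M(\lambda)_{\bc}=\sum_{\nu\le(c_1,\dots,c_N)}\dim S_\lambda(\kk^N)_\nu ,
\]
where the inequality is componentwise.

The operator $E_0$ is bijective between large weight spaces of $M$, hence of each summand. By the formula above, this forces $\lambda_1\le m$. Then $\dim M(\lambda)_{\bc}=\dim S_\lambda(\kk^N)$ for large $\bc$.

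The identifications between large weight spaces come from $U_q(\gl_n)$. So the decomposition $\cA=\bigoplus_\lambda M(\lambda)_{\bc}\otimes C_\lambda$ is the same for all large $\bc$. Let $\cB\subset\cA$ be the subalgebra generated by the $\widetilde E_i,\widetilde F_i$ between large weights. It acts faithfully on $\cA$, and it acts only on the factors $M(\lambda)_{\bc}$. Therefore
\[
\dim\cB\le\sum_{\lambda_1\le m}\big(\dim S_\lambda(\kk^N)\big)^2=\dim L,
\]
by \eqref{dimH} and Theorem~\ref{main}.

It remains to show that $\cB=\cA$. Each $\widetilde E_i$ and $\widetilde F_i$ is a rational function of the $q^{d_j}$ with values in a finite-dimensional subspace of $\cA$. The large weights are Zariski dense, so the values at all other $\bd$ lie in $\cB$ too. Taking $\bd=0$, we see that $\cB$ contains $j_{\{i,i+1\}}(F_iE_i)$ for every $i$.

On the summand $Y_j$ of $V(a)\otimes V(a)$, which corresponds to the $\gl_2$ highest weight $(2a-j,j)$, the operator $F_iE_i$ acts by $[a-j][a-j+1]$. These $m+1$ scalars are distinct, so $F_iE_i$ generates $L_{\{i,i+1\}}$. Hence $\cB=\cA$. \qed

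\begin{thebibliography}{GHKKST}

\bibitem[ABW]{ABW} A.~Aggarwal, A.~Borodin and M.~Wheeler, \emph{Colored fermionic vertex models and symmetric functions}, arXiv:2101.01605.

\bibitem[An]{An} C.~A.-M.~Anghel, \emph{A combinatorial description of the centralizer algebras connected to the Links--Gould invariant}, arXiv:1712.04878.

\bibitem[Br]{Br} J.~Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014).

\bibitem[GHKKST]{GHKKST} S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M.~Kohli, J.~Song and G.~Tahar, \emph{Skein theory for the Links--Gould polynomial}, arXiv:2505.19251.

\bibitem[GY]{GY} S.~Garoufalidis and T.~Yu, \emph{Skein theory for $\mathfrak{sl}_{2|1}$-webs}, arXiv:2611.38805.

\bibitem[GP1]{GP} N.~Geer and B.~Patureau-Mirand, \emph{Multivariable link invariants arising from $\mathfrak{sl}(2|1)$ and the Alexander polynomial}, J. Pure Appl. Algebra \textbf{210} (2007).

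\bibitem[GP2]{GP2} N.~Geer and B.~Patureau-Mirand, \emph{Multivariable link invariants arising from Lie superalgebras of type I}, J. Knot Theory Ramifications \textbf{19} (2010).

\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. \textbf{180} (1996).

\bibitem[LTV]{LTV} A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{Verma Howe duality and LKB representations}, arXiv:2207.09124.

\bibitem[LG]{LG} J.~Links and M.~Gould, \emph{Two variable link polynomials from quantum supergroups}, Lett. Math. Phys. \textbf{26} (1992).

\bibitem[MW]{MW} I.~Marin and E.~Wagner, \emph{A cubic defining algebra for the Links--Gould polynomial}, Adv. Math. \textbf{248} (2013). Statements are numbered as in arXiv:1203.5981.

\bibitem[Ma]{Ma} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem[QS]{QS} H.~Queffelec and A.~Sartori, \emph{Mixed quantum skew Howe duality and link invariants of type A}, arXiv:1504.01225.

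\bibitem[RSS]{RSS} K.~N.~Raghavan, P.~Samuel and K.~V.~Subrahmanyam, \emph{RSK bases and Kazhdan--Lusztig cells}, arXiv:0902.2842.

\bibitem[St]{St} R.~Stanley, \emph{Enumerative combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem[TVW]{TVW} D.~Tubbenhauer, P.~Vaz and P.~Wedrich, \emph{Super $q$-Howe duality and web categories}, arXiv:1504.05069.

\bibitem[Vi]{Vi} O.~Viro, \emph{Quantum relatives of the Alexander polynomial}, St. Petersburg Math. J. \textbf{18} (2007).

\end{thebibliography}
\end{document}
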